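\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Mock modular forms in the duals of Hikami and Lovejoy]{The exact number of mock modular forms\\ in the duals of Hikami and Lovejoy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\sS{\mathsf{S}}
\newcommand\sT{\mathsf{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\epsilon}
\renewcommand\theta{\vartheta}
\newcommand\smod[1]{\ (\operatorname{mod} #1)}
\newcommand\sg{\operatorname{sg}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
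\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Mortenson and Zwegers proved that the generalized $U$-functions of Hikami and Lovejoy are mixed mock modular. For every function in this family and every specialization $x=\zeta q^\alpha$ with $\alpha$ rational, we find the least number of mock modular forms needed to express it. This number is finite exactly when $\zeta$ is a root of unity, and it equals one only for the trefoil at points of order four. The proof uses an identity that expresses the whole family through two Appell sums and gives its transformation law under the full modular group.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

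Let $\tau$ be a point of the upper half-plane $\HH$, with imaginary part $v$. We put $e(z):=e^{2\pi iz}$, and $q^\lambda$, $x^\lambda$, $y^\lambda$ stand for $e(\lambda\tau)$, $e(\lambda z)$, $e(\lambda w)$. Our notation for products is
\[
(x)_n:=\prod_{i=0}^{n-1}(1-q^ix),\qquad \Theta(x;q):=(x)_\infty(q/x)_\infty(q)_\infty,\qquad \eta:=q^{\frac1{24}}(q)_\infty .
\]

Bryson, Ono, Pitman and Rhoades \cite{BOPR} found a duality at roots of unity between the Kontsevich--Zagier series $\sum_n(q)_n$ and the rank generating function for strongly unimodal sequences. Both series come from the trefoil. Hikami and Lovejoy \cite{HL} extended the duality to the torus knots $T(2,2t+1)$. For $1\le m\le t$ their duals are
\begin{align*}
U_t^{(m)}(x;q):=q^{-t}\sum_{\substack{k_t\ge\cdots\ge k_1\ge0\\ k_m\ge1}}&(-xq)_{k_t-1}(-q/x)_{k_t-1}\,q^{k_t}\\
&\cdot\prod_{i=1}^{t-1}q^{k_i^2}\begin{bmatrix}k_{i+1}-k_i-i+\sum_{j=1}^i(2k_j+\mathbf 1_{m>j})\\ k_{i+1}-k_i\end{bmatrix}_q ,
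\end{align*}
where the bracket is a $q$-binomial coefficient. We shift $t$ as in \cite{MZ}, so that from now on
\[
t\ge2,\qquad 1\le m<t,\qquad p:=2t-1,\qquad U(x):=U_{t-1}^{(m)}(-x;q).
\]
The trefoil is the case $t=2$. Let $\sg(r,s)$ be $1$ if $r,s\ge0$, be $-1$ if $r,s<0$, and be $0$ otherwise. For $r\not\equiv s\smod2$ put
\[
a_k(r,s):=\sg(r,s)\,(-1)^{\frac{r-s-1}2}q^{\frac18r^2+\frac{4t-1}4rs+\frac18s^2+\frac{k+m}2r+\frac{k-m}2s}.
\]

\begin{theorem}[{\cite[Theorem 5.6]{HL}}]\label{theo:HL}
We have
\[
(1-x)U(x)=-q^{\frac78-\frac{t+m}2}\,\frac{\Theta(x;q)}{(q)_\infty^3}\sum_{r\not\equiv s\smod2}\frac{a_t(r,s)}{1-xq^{\frac{r+s+1}2}}.
\]
\end{theorem}

Mortenson and Zwegers showed that the series
\[
\theta^*_{k,m}:=q^{\frac{k^2}{4t}-\frac{m^2}{2p}}\sum_{r\not\equiv s\smod2}a_k(r,s)
\]
are modular forms of weight one, and they obtained the following decomposition.

\begin{theorem}[{\cite[Theorem 1.7]{MZ}}]\label{theo:MZ}
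We have
\begin{align*}
(1-x)U(x)=-\frac{q^{\frac78-\frac{3t}4-\frac m2+\frac{m^2}{2p}}}{(q)_\infty^3}&\sum_{k\bmod 2t}(-1)^k\theta^*_{k-t,m}\\
&\cdot\sum_{\substack{r,l\in\Z\\ l\equiv k\smod{2t}}}\sg(r,l)(-1)^rq^{\frac12r^2+lr+\frac p{4t}l^2+\frac{r+l}2}x^{-r}.
\end{align*}
\end{theorem}

They then expanded each inner sum into $2tp+1$ terms with Appell functions and a theta quotient remainder. This shows that $U$ is mixed mock modular. Their method has since been applied to other families by Borozenets \cite{Bo} and by Allen and Osburn \cite{AO}.

Theorem \ref{theo:MZ} does not tell how many mock modular forms are really present. It also reads $0=0$ at $x=1$, which is the point where the duality holds. For the trefoil there is a collapse at $x=\pm i$, where $qU$ is a single mock theta function \cite{BOPR}. In the closing section of \cite{HL}, Hikami and Lovejoy recall this together with mixed mock modularity, say that they expect similar results in general, and ask for modular transformation formulas. We settle these questions.

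Modular forms will be weakly holomorphic, of any weight in $\frac12\Z$, for any subgroup of finite index and any multiplier of finite order. Mock modular forms are taken in the same generality and in the sense of \cite[Section 7]{DMZ}. Thus a mock modular form of weight $k$ becomes modular after adding the non-holomorphic Eichler integral of its shadow, a holomorphic modular form of weight $2-k$.

\begin{definition}
Let $\cR$ be the $\C$-algebra generated by all modular forms and all rational powers of $q$, and let $\cM$ be its field of fractions. The \emph{length} of a function $u$ on $\HH$ is the least $L$ such that
\[
u=g_0+g_1\mu_1+\dots+g_L\mu_L
\]
with $g_i\in\cM$ and with mock modular forms $\mu_i$. It is $\infty$ if there is no such $L$.
\end{definition}

We call the pair $(t,m)$ \emph{exceptional} if $t=2d^2$ and $(2d+1)\mid m$ for some positive integer $d$. The first exceptional pair is $(8,5)$. The main theorem gives the length of every specialization.

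\begin{theorem}\label{theo:main}
Let $\zeta\in\C\smallsetminus\{0\}$ and $\alpha\in\Q$, and let $L$ be the length of $U(\zeta q^\alpha)$.
\begin{enumerate}
\item[\textnormal{(a)}] If $\zeta$ is not a root of unity, then $L=\infty$. In fact $U(\zeta q^\alpha)$ is not a polynomial in mock modular forms with coefficients in $\cM$.
\item[\textnormal{(b)}] If $\zeta=1$ and $\alpha$ is a nonzero integer, then $L=0$.
\item[\textnormal{(c)}] In all other cases, let $M\ge1$ be least with $\zeta^M=1$ and $M\alpha\in\Z$. Then
\[
L=t-\delta_1-\delta_2,\qquad
\delta_1:=\begin{cases}\lfloor 2t/M\rfloor&\text{if $4\mid M$ and $M\mid4t$,}\\ 1&\text{if $\alpha\in\Z$, $M>1$ and $M\mid\gcd(m,p)$,}\\ 0&\text{otherwise.}\end{cases}
\]
Here $\delta_2:=0$ if $(t,m)$ is not exceptional. For an exceptional pair, $\delta_2:=0$ if $M$ divides $4t$ and has the same $2$-adic valuation as $4d$, and $\delta_2:=1$ otherwise.
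\end{enumerate}
\end{theorem}

Part (b) is immediate, because the series terminates. Part (c) includes $x=1$. It shows that at a torsion point $t$ mock modular forms always suffice, and that outside of the listed cases no identity can use fewer. Since $\delta_1\le\lfloor t/2\rfloor$, and $\delta_2=0$ for $t<8$, the mock theta function at $x=\pm i$ has no analogue for larger $t$:

\begin{corollary}
Outside of case \textnormal{(b)}, the function $U(\zeta q^\alpha)$ never lies in $\cM$. It has length one if and only if $t=2$ and $\zeta$ is a root of unity with $M=4$.
\end{corollary}

The proof rests on three further theorems, for which we need some notation. Throughout, $\ell$ is $p$ or $2t$. Let $V_\ell$ be the space of functions $\eps:\Z+\frac\ell2\to\C$ with
\[
\eps(r+\ell)=(-1)^\ell\eps(r),\qquad \eps(-r)=-(-1)^\ell\eps(r).
\]
Such a function is determined by its values at the $t-1$ points $0<r<\ell/2$. The \emph{standard basis} consists of the functions that are $1$ at one of these points and $0$ at the others. We write $\eps_j\in V_{2t}$ for the one belonging to $j$, and $\chi_m\in V_p$ for the one belonging to $r_m:=\frac p2-m$.

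\begin{definition}
Let $\kappa_p(z):=1/(2i\sin\pi z)$ and $\kappa_{2t}(z):=\cot(\pi z)/(2i)$. For $\eps\in V_\ell$ we set
\begin{gather*}
\theta(z):=\sum_{r\in\Z+\frac12}(-1)^{r-\frac12}q^{\frac{r^2}2}x^r=-q^{\frac18}x^{-\frac12}\Theta(x;q),\qquad
\phi_\eps(w):=\sum_r\eps(r)q^{\frac{r^2}{2\ell}}y^r,\\
K_\ell(z,w):=\sum_{n\in\Z}(-1)^{\ell n}q^{\frac{\ell n^2}2}y^{\ell n}\bigl(\kappa_\ell(w+n\tau-z)+(-1)^\ell\kappa_\ell(w+n\tau+z)\bigr),\\
F_{\chi_m}(z):=q^{t-1-\frac{r_m^2}{2p}}\bigl(x^{-\frac12}-x^{\frac12}\bigr)U_{t-1}^{(m)}(-x;q).
\end{gather*}
We define $F_\chi$ for all $\chi\in V_p$ by linearity.
\end{definition}

\begin{theorem}\label{theo:appell}
As meromorphic functions of $z$ and $w$,
\[
\sum_{m=1}^{t-1}\phi_{\chi_m}(w)F_{\chi_m}(z)=K_{2t-1}(z,w)-\frac{\theta(z)}{\theta(w)}\,K_{2t}(z,w).
\]
\end{theorem}

Unlike Theorem \ref{theo:MZ}, this identity contains no double sums and has a free parameter $w$. For $t=2$, short Appell function formulas were known, see \cite{M1} and \cite[Theorem 4.1]{HL}.

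For the transformation law we define operators on $V_\ell$ by
\[
\sT\eps(r):=e\Bigl(\frac{r^2}{2\ell}\Bigr)\eps(r),\qquad \sS\eps(r):=\frac1{\sqrt\ell}\sum_{r'\bmod\ell}e\Bigl(-\frac{rr'}\ell\Bigr)\eps(r').
\]
With $E(z):=2\int_0^ze^{-\pi s^2}ds$, we also put
\begin{gather*}
R_\eps(z):=\frac12\sum_r\eps(r)\Bigl\{\sgn r-E\Bigl(\bigl(r+\tfrac{\ell\im z}v\bigr)\sqrt{\tfrac{2v}\ell}\Bigr)\Bigr\}q^{-\frac{r^2}{2\ell}}x^{-r},\\
h_\eps(z):=\int_{-i\infty}^{i\infty}e^{-\pi i\ell(\tau s^2+2sz)}\varrho_\eps(s)\,ds,\qquad \varrho_\eps(s):=\sum_{r\bmod\ell}\eps(r)\,\kappa_\ell\Bigl(\frac r\ell-s\Bigr).
\end{gather*}
Finally, for $\eps\in V_{2t}$ and $\chi\in V_p$ let
\[
H(\eps,\chi):=\sum_{j>0}\ \sum_{0<r<pj/2t}\eps(j)\chi(r)\,q^{\frac{j^2}{4t}-\frac{r^2}{2p}}.
\]
We will see that $H(\eps_j,\chi_m)=-\theta^*_{t-j,m}$.

\begin{theorem}\label{theo:trans}
Let $\chi\in V_p$.
\begin{enumerate}
\item[\textnormal{(a)}] The function $\widehat F_\chi:=F_\chi+R_\chi-\eta^{-3}\theta\sum_{j=1}^{t-1}H(\eps_j,\chi)R_{\eps_j}$ satisfies
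\begin{gather*}
\widehat F_\chi(z+1)=-\widehat F_\chi(z),\qquad \widehat F_\chi(z+\tau)=-q^{\frac p2}x^p\widehat F_\chi(z),\qquad \widehat F_\chi(z;\tau+1)=\widehat F_{\sT^{-1}\chi}(z;\tau),\\
\widehat F_\chi\Bigl(\frac z\tau;-\frac1\tau\Bigr)=i\sqrt{-i\tau}\,e^{-\pi ipz^2/\tau}\,\widehat F_{\sS\chi}(z;\tau).
\end{gather*}
\item[\textnormal{(b)}] We have
\[
F_{\sS\chi}\Bigl(\frac z\tau;-\frac1\tau\Bigr)=i\sqrt{-i\tau}\,e^{-\pi ipz^2/\tau}\Bigl(F_\chi(z)+h_\chi(z)-\frac{\theta(z)}{\eta^3}\sum_{j=1}^{t-1}H(\eps_j,\chi)h_{\eps_j}(z)\Bigr).
\]
\end{enumerate}
\end{theorem}

For the trefoil, transformation laws appear in \cite{BF}, and the point $x=1$ is treated in \cite{ARZ}. The last theorem explains the exceptional pairs.

\begin{theorem}\label{theo:relations}
If $(t,m)$ is not exceptional, then $\theta^*_{1,m},\dots,\theta^*_{t-1,m}$ are linearly independent over $\C$. If $(t,m)$ is exceptional, then up to a scalar they satisfy exactly one linear relation, namely
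\[
\sum_{i=0}^{d-1}(-1)^i\theta^*_{(2i+1)d,m}=0.
\]
\end{theorem}

Polishchuk \cite{Po} posed the problem of finding all linear relations among indefinite theta series of this kind. Following Hecke, he produced relations from extra symmetries of the quadratic form, and the relation above is of that type. The main content of Theorem \ref{theo:relations} is that for fixed $m$ there are no others.

Theorems \ref{theo:appell}, \ref{theo:trans} and \ref{theo:relations} are proved in Sections \ref{section:appell}, \ref{section:trans} and \ref{section:relations}. Parts (c) and (a) of Theorem \ref{theo:main} are proved in Sections \ref{section:torsion} and \ref{section:nontorsion}. Section \ref{section:examples} has a closed formula for each $U$ and some examples. We start from Theorem \ref{theo:HL} and do not use Theorem \ref{theo:MZ}.

\section{Proof of Theorem \ref{theo:appell}}\label{section:appell}

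We begin by writing Theorem \ref{theo:HL} as an interpolation formula. For $\chi\in V_p$ let
\[
P_n(\chi):=\sgn(n)\sum_{0<r<p|n|}\chi(r)q^{-\frac{r^2}{2p}},\qquad G_\chi(x):=\sum_{n\in\Z}\frac{q^{tn^2}P_n(\chi)}{1-xq^n}.
\]
The numerators are $O(|n||q|^{n^2/2})$ and are odd in $n$. Hence they sum to zero, and $G_\chi(1/x)=G_\chi(x)$.

\begin{lemma}\label{lem:interp}
We have
\begin{enumerate}
\item[\textnormal{(a)}] $F_\chi(z)=\eta^{-3}\theta(z)G_\chi(x)$, and $F_\chi(n\tau)=(-1)^nq^{pn^2/2}P_n(\chi)$ for $n\in\Z$;
\item[\textnormal{(b)}] $-\theta^*_{t-j,m}=\sum_{n\in\Z}P_n(\chi_m)q^{(2tn+j)^2/4t}=H(\eps_j,\chi_m)$ for $1\le j<t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
(a) Put $(r,s)=(n+l,n-l-1)$. Then $\sg(r,s)$ is $\sgn(n)$ for $-|n|\le l<|n|$ and is $0$ otherwise. The exponent of $q$ in $a_k(r,s)$ becomes
\[
\frac{(2tn-t+k)^2-k^2}{4t}-\frac{(pl+r_m)^2-m^2}{2p}.
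\]
Also $(-1)^l=\chi_m(pl+r_m)$, and the range of $l$ is given by $|pl+r_m|<p|n|$. Since $\chi_m$ is even,
\begin{equation}\label{eq:rows}
\sum_la_k(n+l,n-l-1)=q^{\frac{m^2}{2p}-\frac{k^2}{4t}}\,q^{\frac{(2tn-t+k)^2}{4t}}P_n(\chi_m).
\end{equation}
Taking $k=t$ and using Theorem \ref{theo:HL} gives the first formula. The second follows from $\theta'(0)=2\pi i\eta^3$ and
\begin{equation}\label{eq:ell}
\theta(z+n\tau)=(-1)^nq^{-\frac{n^2}2}x^{-n}\theta(z).
\end{equation}

(b) For the first equality take $k=t-j$ in \eqref{eq:rows} and replace $n$ by $-n$. For the second, note that in $H$ the index $2tn\pm j>0$ comes with the range $0<r<pn\pm pj/2t$, while in the middle sum it comes with $0<r<pn$. The two sums agree termwise if $r_m>pj/2t$. Otherwise $r_m<pj/2t$, and they differ by
\[
\sum_{n\in\Z}(-1)^nq^{\frac{(2tn+j)^2}{4t}-\frac{(pn+r_m)^2}{2p}}=q^{\frac{j^2}{4t}-\frac{r_m^2}{2p}}\sum_{n\in\Z}(-1)^nq^{\frac{n^2}2+n(j-r_m)}.
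\]
This vanishes because $j-r_m\in\Z+\frac12$, as in \cite[Remark 2.2]{MZ}.
\end{proof}

For $r\in\Z+\frac\ell2$ put $\phi_{\ell,r}(w):=\sum_n(-1)^{\ell n}q^{(\ell n+r)^2/2\ell}y^{\ell n+r}$. Directly from the definitions,
\begin{equation}\label{eq:basis}
\phi_{\ell,r}-(-1)^\ell\phi_{\ell,-r}=\sum_\eps\eps(r)\phi_\eps.
\end{equation}
Here and below, $\sum_\eps$ runs over the standard basis of $V_\ell$.

\begin{proof}[Proof of Theorem \ref{theo:appell}]
Fix $w$ with $2w\notin\Z\tau+\Z$, and call the right-hand side $\Phi(z)$. It is odd and changes sign under $z\mapsto z+1$. At $z=w+n\tau$ the function $K_\ell$ has a simple pole with residue $-(-1)^{\ell n}q^{\ell n^2/2}y^{\ell n}/2\pi i$. By \eqref{eq:ell} the two residues cancel in $\Phi$, so $\Phi$ is entire.

Let $N\ge0$. In the two halves of $K_p(N\tau,w)$ we replace $n$ by $n+N$ and by $n-N$. This gives
\begin{align*}
\Phi(N\tau)&=(-1)^Nq^{\frac{pN^2}2}\sum_n(-1)^nq^{\frac{pn^2}2}y^{pn}\,\frac{(yq^n)^{pN}-(yq^n)^{-pN}}{(yq^n)^{1/2}-(yq^n)^{-1/2}}\\
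&=(-1)^Nq^{\frac{pN^2}2}\sum_{|r|<pN}q^{-\frac{r^2}{2p}}\phi_{p,r}(w)=\sum_m\phi_{\chi_m}(w)F_{\chi_m}(N\tau),
\end{align*}
by \eqref{eq:basis} and Lemma \ref{lem:interp}(a). So the difference of the two sides of the theorem vanishes on $\Z\tau+\Z$. After division by $\theta(z)$ it becomes
\begin{equation}\label{eq:D}
D(x):=\frac{K_p(z,w)}{\theta(z)}-\frac{K_{2t}(z,w)}{\theta(w)}-\frac1{\eta^3}\sum_m\phi_{\chi_m}(w)G_{\chi_m}(x),
\end{equation}
which is holomorphic on $\C\smallsetminus\{0\}$ and invariant under $x\mapsto1/x$.

Choose $c>0$ so that the circles $|x|=c|q|^N$ miss the points $q^n$ and $y^{\pm1}q^n$. On these circles the factors $\kappa_\ell(w+n\tau\pm z)$ and $1/(1-xq^n)$ are bounded uniformly in $n$ and $N$. Let $N\to\infty$. Then $K_p$ stays bounded, and $1/\theta(z)$ decays faster than every power of $|x|$. By dominated convergence, $K_{2t}\to0$ and $G_\chi\to\sum_nq^{tn^2}P_n(\chi)=0$ uniformly. The maximum principle now gives $D=0$.
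\end{proof}

The same circles give an interpretation of $H$.

\begin{lemma}\label{lem:division}
For $\eps\in V_{2t}$ we have
\[
\frac{\eta^3\phi_\eps(w)}{\theta(w)}=\sum_{m=1}^{t-1}H(\eps,\chi_m)\,\phi_{\chi_m}(w).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:division}]
Integrate \eqref{eq:D} against $x^{-j-1}dx/2\pi i$ over $|x|=c|q|^N$, and let $N\to\infty$. The first term tends to $0$, and $G_\chi$ yields $\sum_nq^{tn^2+jn}P_n(\chi)$. For small $x$ we have
\[
\kappa_{2t}(w-z)+\kappa_{2t}(w+z)=\sum_{i\ge1}(y^{-i}-y^i)x^i.
\]
So $K_{2t}$ yields $\sum_nq^{tn^2}y^{2tn}((yq^n)^{-j}-(yq^n)^j)=-q^{-j^2/4t}\phi_{\eps_j}(w)$. Lemma \ref{lem:interp}(b) gives the claim for $\eps=\eps_j$, and the rest is linearity.
\end{proof}

\section{Proof of Theorem \ref{theo:trans}}\label{section:trans}

By inspection and by Poisson summation,
\begin{equation}\label{eq:weil}
\phi_\eps(w;\tau+1)=\phi_{\sT\eps}(w;\tau),\qquad \phi_\eps\Bigl(\frac w\tau;-\frac1\tau\Bigr)=\sqrt{-i\tau}\,e^{\pi i\ell w^2/\tau}\phi_{\sS\eps}(w;\tau).
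\end{equation}
Thus $\sS$ and $\sT$ define the usual projective Weil action of the modular group. In the standard bases they are symmetric and unitary. On $V_p$ the matrix $\sS$ is real, so it is orthogonal and $\sS^2=1$. Lemma \ref{lem:division} and the transformation laws of $\eta$ and $\theta$ now give
\begin{equation}\label{eq:Hmod}
H(\eps,\chi)(\tau+1)=H(\sT\eps,\sT^{-1}\chi)(\tau),\qquad H(\eps,\chi)(-1/\tau)=\tau H(\sS\eps,\sS\chi)(\tau).
\end{equation}
All exponents in $H$ are positive, so every $H(\eps,\chi)$ is a cusp form of weight one.

We use the level $\ell$ Appell function and its completion from \cite{Zw2}, see also \cite[Theorem 2.4]{Br}. The theta function of those papers is $i\theta$, so in our notation
\begin{align*}
\widehat A_\ell(u_1,u_2):={}&e^{\pi i\ell u_1}\sum_{n\in\Z}\frac{(-1)^{\ell n}q^{\ell n(n+1)/2}e(nu_2)}{1-e(u_1)q^n}\\
&-\frac12\sum_{k=0}^{\ell-1}e(ku_1)\,\theta\bigl(u_2+k\tau+\tfrac{\ell-1}2;\ell\tau\bigr)R\bigl(\ell u_1-u_2-k\tau-\tfrac{\ell-1}2;\ell\tau\bigr),
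\end{align*}
where $R(z;\tau):=\sum_{r\in\Z+\frac12}(-1)^{r-\frac12}\{\sgn r-E((r+\frac{\im z}v)\sqrt{2v})\}q^{-r^2/2}x^{-r}$. Zwegers' theorem says that under the four substitutions
\[
z\mapsto z+1,\qquad z\mapsto z+\tau,\qquad \tau\mapsto\tau+1,\qquad (z,w,\tau)\mapsto(z/\tau,w/\tau,-1/\tau)
\]
the functions $\widehat A_\ell(w\mp z,\ell w)$ are multiplied, respectively, by
\begin{equation}\label{eq:factors}
(-1)^\ell,\qquad(-1)^\ell q^{\frac\ell2}x^\ell,\qquad1,\qquad\tau e^{\pi i\ell(w^2-z^2)/\tau}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:trans}]
(a) Suppose that $\im(w-z)\notin v\Z$, and put $\sigma_n:=\sgn(nv+\im(w-z))$. Expanding the geometric series in $\widehat A_\ell$ gives
\[
\widehat A_\ell(w-z,\ell w)=\frac12\sum_{n\in\Z}\sum_{r\in\Z+\frac\ell2}(-1)^{\ell n}\Bigl\{\sigma_n+E\Bigl(\bigl(r+\tfrac{\ell\im z}v\bigr)\sqrt{\tfrac{2v}\ell}\Bigr)\Bigr\}q^{\frac{\ell n^2}2+nr}y^{\ell n+r}x^{-r}.
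\]
Likewise $\kappa_\ell(w+n\tau-z)=-\frac12\sum_r(\sigma_n+\sgn r)(q^ny/x)^r$. We compare these expansions, do the same with $-z$ in place of $z$, and use \eqref{eq:basis}. The result is
\begin{equation}\label{eq:Khat}
\widehat K_\ell:=-\widehat A_\ell(w-z,\ell w)-(-1)^\ell\widehat A_\ell(w+z,\ell w)=K_\ell(z,w)+\sum_\eps\phi_\eps(w)R_\eps(z).
\end{equation}
Theorem \ref{theo:appell} and Lemma \ref{lem:division} therefore give
\[
\sum_m\phi_{\chi_m}(w)\widehat F_{\chi_m}(z)=\widehat K_p-\frac{\theta(z)}{\theta(w)}\widehat K_{2t}.
\]
Both terms on the right transform with the factors \eqref{eq:factors} for $\ell=p$. The $\phi_{\chi_m}$ are linearly independent, so (a) follows from \eqref{eq:weil} and the orthogonality of $\sS$.

(b) We need the Mordell integrals of $K_\ell$. Formulas of this type are due to Zwegers \cite{Zw} and to Semikhatov, Taormina and Tipunin \cite{STT}, and we derive the form that we use. Let
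\begin{align*}
K'_\ell&:=\tau^{-1}e^{-\pi i\ell(w^2-z^2)/\tau}K_\ell(z/\tau,w/\tau;-1/\tau)\\
&=\frac1\tau\sum_n(-1)^{\ell n}e^{-\pi i\ell((w-n)^2-z^2)/\tau}\Bigl(\kappa_\ell\Bigl(\frac{w-n-z}\tau\Bigr)+(-1)^\ell\kappa_\ell\Bigl(\frac{w-n+z}\tau\Bigr)\Bigr).
\end{align*}
By \eqref{eq:Khat}, the difference $K'_\ell-K_\ell$ is a linear combination of the $\phi_\eps(w)$. Let $z$ be real, and let $\eps$ be the basis element belonging to $r$, where $0<r<\ell/2$. The coefficient of $\phi_\eps$ is the integral of $q^{-r^2/2\ell}y^{-r}(K'_\ell-K_\ell)$ over $w\in[0,1]-r\tau/\ell$.

On this segment the Fourier series of $K_\ell$ has only exponents $\le0$ and $\ge\ell$, so $K_\ell$ contributes nothing. The integral of $K'_\ell$ unfolds to the whole horizontal line. In its two terms we substitute $w=\pm(z+\tau s)-r\tau/\ell$ and obtain
\[
\int e^{-\pi i\ell(\tau s^2+2sz)}\Bigl(\kappa_\ell\Bigl(\frac r\ell-s\Bigr)+(-1)^\ell\kappa_\ell\Bigl(\frac r\ell+s\Bigr)\Bigr)ds
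\]
along the line through $0$ with direction $-1/\tau$. Rotating this line to $i\R$ crosses no pole and gives $h_\eps(z)$. By analytic continuation in $z$,
\[
K'_\ell=K_\ell+\sum_\eps\phi_\eps(w)h_\eps(z).
\]
Now (b) follows from Theorem \ref{theo:appell}, Lemma \ref{lem:division} and \eqref{eq:weil}, as in (a).
\end{proof}

\section{Proof of Theorem \ref{theo:relations}}\label{section:relations}

For $\chi\in V_p$ let $\cN(\chi):=\{\eps\in V_{2t}:H(\eps,\chi)=0\}$, and put $\cN:=\cN(\chi_m)$. By Lemma \ref{lem:interp}(b), our task is to compute $\cN$.

\begin{lemma}\label{lem:stable}
The space $\cN$ is stable under $\sS$ and $\sT$, and $\cN(\sS\chi_m)=\cN$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
By \eqref{eq:Hmod}, the kernel of $H$ on $V_{2t}\otimes V_p$ is stable under $\sT\otimes\sT^{-1}$ and $\sS\otimes\sS$. On $V_{2t}$ we have $\sT^{4t}=1$, and on $V_p$ we have $\sT^p=e(1/8)$. Since $p^2\equiv1\smod{4t}$, the operator $(\sT\otimes\sT^{-1})^{p^2}$ is a scalar multiple of $\sT\otimes1$. So the kernel is stable under $\sT\otimes1$ and under its conjugate $\sS\sT\sS^{-1}\otimes1$. By the corresponding relation in the modular group, $\sT(\sS\sT\sS^{-1})\sT$ is a scalar multiple of $\sS$. Hence the kernel is stable under $\sS\otimes1$, and then also under $1\otimes\sS$.
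\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:relations}]
Suppose that $\cN\ne0$. Let $d$ be the least positive integer such that $\eps(d)\ne0$ for some $\eps\in\cN$, and fix such an $\eps$. Note that $d<t$. With $\chi:=\sS\chi_m$ we have $H(\eps,\chi)=0$ by Lemma \ref{lem:stable}. Moreover
\[
\chi(r)=\frac2{\sqrt p}\cos\frac{2\pi rr_m}p=\pm\frac2{\sqrt p}\sin\frac{2\pi rm}p,
\]
which vanishes if and only if $p\mid2rm$.

We first show that $t\le2d^2$. Put $s:=j-r\in\Z+\frac12$. The series $H$ runs over the convex cone $s<j<2ts$, and its exponent $Q(j,s):=j^2/4t-(j-s)^2/2p$ has the partial derivatives
\[
\frac{\partial Q}{\partial j}=\frac{2ts-j}{2tp}>0,\qquad\frac{\partial Q}{\partial s}=\frac{j-s}p>0
\]
there. So $Q$ is strictly increasing for the coordinatewise order on the cone. All nonzero terms of $H(\eps,\chi)$ have $j\ge d$ and $s\ge\frac12$. No other term can therefore cancel the term at $(d,\frac12)$. Hence $\chi(d-\frac12)=0$, that is,
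\begin{equation}\label{eq:div}
p\mid(2d-1)m.
\end{equation}
As $p\nmid 2m$, it follows that $d\ge2$ and $p\nmid(2d-3)m$. So $(d,\frac32)$ lies in the cone and carries a nonzero term. A term that cancels it must lie at some $(j,\frac12)$ with $j>d$. Equality of the exponents means that
\[
n:=\frac{j^2-d^2}{4t}=\frac{(j+d-2)(j-d+1)}{2p}.
\]
The last numerator is even and $\gcd(4t,p)=1$, so $n$ is a positive integer. We have $2n=4tn-2pn=j-3d+2$. Eliminating $j$ gives $tn=(n+d-1)(n+2d-1)$. Thus $n$ divides $(d-1)(2d-1)$, and
\[
t=3d-2+n+\frac{(d-1)(2d-1)}n\le3d-1+(d-1)(2d-1)=2d^2.
\]

Next consider the functions $\phi'_{\eps'}(0)/\eta^3$ for $\eps'\in\cN$. They are modular of weight zero and holomorphic on $\HH$. By \eqref{eq:weil} and Lemma \ref{lem:stable} they form a space that is stable under $\operatorname{SL}_2(\Z)$. Each of them is $O(|q|^{d^2/4t-1/8})$, hence bounded, as $\tau\to i\infty$. So they are bounded at all cusps and must be constant. We compare
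\[
\phi'_{\eps'}(0)=4\pi i\sum_{j>0}\eps'(j)\,j\,q^{\frac{j^2}{4t}}\qquad\text{with}\qquad\eta^3=\sum_{n>0}\Bigl(\frac{-4}n\Bigr)n\,q^{\frac{n^2}8}.
\]
This shows that $t=2d^2$ and that $\cN$ is spanned by the function $\eps^\circ$ which is supported on $d\Z$ and has $\eps^\circ(dn)=\bigl(\frac{-4}n\bigr)$. Now $p=(2d-1)(2d+1)$, so \eqref{eq:div} says that $(2d+1)\mid m$. The pair is exceptional.

Conversely, let $(t,m)$ be exceptional, and write $j=dX$ and $r=Y/2$. We have $\chi_m(Y/2)=\bigl(\frac{-4}Y\bigr)\chi^\circ(Y)$, where $\chi^\circ$ is an odd function modulo $p$ supported on $\pm2m$. Thus
\[
H(\eps^\circ,\chi_m)=\sum_{\substack{X,Y\text{ odd}\\0<2dY<pX}}\Bigl(\frac{-4}{XY}\Bigr)\chi^\circ(Y)\,q^{\frac{pX^2-Y^2}{8p}}.
\]
The involution $(X,Y)\mapsto(2dX-Y,\,pX-2dY)$ preserves the range of summation, the exponent, and $XY$ modulo $4$. It multiplies $Y$ by the unit $-2d$ modulo $p$. On multiples of $2d+1$ this is multiplication by $-1$, and $\chi^\circ$ vanishes elsewhere. So the involution changes the sign of every term, and $H(\eps^\circ,\chi_m)=0$. By Lemma \ref{lem:interp}(b) this is the stated relation.
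\end{proof}

\section{Proof of Theorem \ref{theo:main}(c)}\label{section:torsion}

Write $\zeta=e(\beta)$. Unless $\zeta q^\alpha=1$, the function
\[
u(\tau):=q^{-\frac{p\alpha^2}2}F_{\chi_m}(\alpha\tau+\beta)
\]
is $U(\zeta q^\alpha)$ times a nonzero element of $\cR$, so it has length $L$. In this section $\beta\in\Q$, and $M$ is the order of $(\alpha,\beta)$ in $\Q^2/\Z^2$.

We start by counting shadows. For $\eps\in V_\ell$ and $\chi\in V_p$ put
\[
\psi_\eps^{\alpha,\beta}:=\frac1{2\sqrt\ell}\sum_r\eps(r)e(-r\beta)(r+\ell\alpha)\,q^{\frac{(r+\ell\alpha)^2}{2\ell}},\qquad
c_j^{\alpha,\beta}:=\frac{q^{\alpha^2/2}\theta(\alpha\tau+\beta)}{\eta^3}H(\eps_j,\chi).
\]
Let $W(\chi;\alpha,\beta)$ be the span of the theta functions $\psi^{\alpha,\beta}_\chi-\sum_jc_j^{\alpha,\beta}(\tau_0)\psi^{\alpha,\beta}_{\eps_j}$, where $\tau_0$ runs through $\HH$. We drop the superscripts when they are $\alpha,\beta$.

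\begin{lemma}\label{lem:rank}
If $M>1$, then $\dim W(\chi_m;\alpha,\beta)=\dim W(\sS\chi_m;\beta,-\alpha)=t-\delta_1-\delta_2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Up to nonzero constant factors, \eqref{eq:weil} gives
\begin{equation}\label{eq:psi}
\psi_\eps^{\alpha,\beta}(\tau+1)\doteq\psi_{\sT\eps}^{\alpha,\beta-\alpha}(\tau),\qquad
\psi_\eps^{\alpha,\beta}(-1/\tau)\doteq\tau^{\frac32}\psi_{\sS\eps}^{\beta,-\alpha}(\tau).
\end{equation}
A sequence of these substitutions moves $(\alpha,\beta)$ to a point $(0,\beta_0)$, where $\beta_0$ has order $M$ modulo $\Z$.

Suppose that $\sum_j\lambda_jc_j$ is a constant $\lambda_0$. Then $\lambda_0\eta^3q^{-\alpha^2/2}/\theta(\alpha\tau+\beta)$ is a cusp form. At a suitable cusp it becomes a nonzero multiple of $\lambda_0\eta^3/\theta(\beta_0)$, which tends to $\lambda_0/(2i\sin\pi\beta_0)$. So $\lambda_0=0$ and $\sum_j\lambda_j\eps_j\in\cN$. Consequently the vectors $(1,\sum_jc_j(\tau_0)\eps_j)$ span $\C\oplus\cN^\perp$, where $\perp$ refers to the bilinear form $\sum_{j=1}^{t-1}\eps(j)\eps'(j)$. Hence
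\begin{equation}\label{eq:W}
W(\chi_m;\alpha,\beta)=\C\psi_{\chi_m}\oplus\{\psi_\eps:\eps\in\cN^\perp\}.
\end{equation}
The sum is direct because the two parts have no exponent in common, $p(p+1)$ not being a square. By Lemma \ref{lem:stable}, the space $\cN^\perp$ is stable under $\sS$ and $\sT$, and the analogue of \eqref{eq:W} holds for $(\sS\chi_m;\beta,-\alpha)$. So \eqref{eq:psi} gives the first equality of the lemma.

The function $\psi_{\chi_m}$ vanishes if and only if $\chi_m(r)e(-r\beta)$ is an even function of $r+p\alpha$. This means that $2p\alpha\in\Z$ and
\[
\chi_m(r+2p\alpha)=\chi_m(r)\,\zeta^{-2r-2p\alpha}\qquad\text{for all $r$.}
\]
In that case translation by $2p\alpha$ permutes the two classes $\pm r_m$ modulo the odd number $p$, which forces $2\alpha\in\Z$. The condition then reads $\zeta^{2p}=1$ and $\zeta^{p-2m+2p\alpha}=(-1)^{2\alpha}$. If $2\alpha$ is odd, it gives $\zeta^{2m}=-1$, and taking $p$th powers leads to a contradiction. If $\alpha\in\Z$, it says that $M$ divides $\gcd(2p,p-2m)=\gcd(m,p)$. This is the second case in the definition of $\delta_1$.

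By \eqref{eq:psi} we may compute the dimension of the second summand of \eqref{eq:W} at $(0,\beta_0)$. There $\psi_\eps$ is a constant multiple of
\[
\sum_{j>0}\eps(j)\,j\cos(2\pi j\beta_0)\,q^{\frac{j^2}{4t}}.
\]
The $\psi_{\eps_j}$ have disjoint sets of exponents. So the kernel $Z$ of $\eps\mapsto\psi_\eps$ is spanned by the $\eps_j$ with $e(2j\beta_0)=-1$ and $e(4t\beta_0)=1$. Thus $Z=0$ unless $4\mid M$ and $M\mid4t$. In that case $j$ runs through the odd multiples of $M/4$ below $t$, and $\dim Z=\lfloor2t/M\rfloor$. This is the first case in the definition of $\delta_1$. The two cases exclude each other because $p$ is odd.

The dimension we want is $\dim\cN^\perp-\dim(Z\cap\cN^\perp)$. By Section \ref{section:relations} it equals $t-1-\dim Z$, except that it is smaller by one if the pair is exceptional and $Z\perp\eps^\circ$. Now $Z\not\perp\eps^\circ$ means that $4\mid M\mid4t$ and that some $0<j<t$ is an odd multiple of both $M/4$ and $d$. As $t=2d^2$, such a $j$ exists exactly when $M/4$ and $d$ have the same $2$-adic valuation. This gives $\delta_2$.
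\end{proof}

For the lower bound we need three rings of functions. Let $\cP$ consist of the holomorphic functions on $\HH$ that have a positive integer period. Let $\cO$ consist of the holomorphic functions on $\HH\cup\{\re\tau>2\}$ that grow at most polynomially on $\re\tau>2$. Let $\cE\subset\cO$ be the algebra generated by $\tau^{\pm1/2}$ and the $e(\lambda/\tau)$ with $\lambda\in\Q$. We write $\cP\cO$ and $\cP\cE$ for the rings of finite sums of products. For $g\in\cR$ and for a mock modular form $\mu$ we have
\begin{equation}\label{eq:shape}
g(-1/\tau)\in\cP\cE,\qquad\mu(-1/\tau)\in\cP\cE+\rho_\mu\quad\text{with some $\rho_\mu\in\cO$.}
\end{equation}
The first statement is clear. For the second, split the Eichler integral of the shadow at $i$. If $\mu$ has weight $k$, then $\tau^{-k}\mu(-1/\tau)$ differs from a periodic function by $\rho_1(\tau)+\tau^{-k}\rho_2(-1/\tau)$. Here each $\rho_j$ has the form $\int_i^{i\infty}f(s)(s+\tau)^{-k}ds$ with $f$ a holomorphic modular form, whose constant term contributes a power or a logarithm of $\tau+i$. Both terms lie in $\cO$.

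\begin{lemma}\label{lem:freeze}
For each $\tau_0\in\HH$ there is a ring homomorphism $\operatorname{ev}_{\tau_0}:\cP\cO\to\cO$ that sends $\sum f_i\rho_i$ to $\sum f_i(\tau_0)\rho_i$, where $f_i\in\cP$ and $\rho_i\in\cO$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:freeze}]
Suppose that $\sum f_i\rho_i=0$, and let $N$ be a common period of the $f_i$. Then $\sum f_i(\tau_0)\rho_i$ vanishes at all points $\tau_0+nN$. After division by a power of $\tau$ it is bounded on $\re\tau>2$. Since $\sum1/n$ diverges, its zeros violate the Blaschke condition, so it is zero. The map is therefore well defined.
\end{proof}

We apply this to Mordell integrals. Let $B$ be an even meromorphic function whose poles are simple and lie in $\frac1N\Z\smallsetminus\{0\}$ for some $N$. Assume that $B(s)=O(e^{C|s|})$ at any fixed distance from $\frac1N\Z$. The integrals
\begin{equation}\label{eq:I}
I(\tau):=\int_{e^{i\omega}\R}e^{-\pi i\ell\tau s^2}B(s)\,ds,\qquad0<\omega<\pi,\quad\pi<\arg\tau+2\omega<2\pi,
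\end{equation}
fit together to a holomorphic function on $-\pi<\arg\tau<2\pi$. It is $O(|\tau|^{-1/2})$ as $\tau\to\infty$ in closed subsectors. For $\tau\in\HH$, taking $\omega$ close to $0$ and close to $\pi$ and applying the residue theorem gives
\begin{equation}\label{eq:J}
J(I)(\tau):=I(e^{\pi i}\tau)+I(e^{-\pi i}\tau)=-4\pi i\sum_{s>0}\operatorname{Res}_s(B)\,q^{\frac{\ell s^2}2}.
\end{equation}
So $J(I)$ lies in $\cP$ and vanishes at $i\infty$. This passage from Mordell integrals to false theta functions is familiar from resurgence, see for example \cite{CDGG}.

\begin{lemma}\label{lem:indep}
Let $I_1,\dots,I_k$ be linear combinations of integrals \eqref{eq:I}. If the $J(I_i)$ are linearly independent over $\C$, then $1,I_1,\dots,I_k$ are linearly independent over $\cE$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Let $f_0+\sum f_iI_i=0$ with $f_i\in\cE$. We continue this relation to $e^{-\pi i}\tau$. With $\tilde f_i(\tau):=f_i(e^{-\pi i}\tau)\in\cE$ it becomes
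\[
\tilde f_0(\tau)+\sum_i\tilde f_i(\tau)\bigl(J(I_i)(\tau)-I_i(e^{\pi i}\tau)\bigr)=0.
\]
The functions $I_i(e^{\pi i}\tau)$ lie in $\cO$. By Lemma \ref{lem:freeze}, the function $\sum_iJ(I_i)(\tau_0)\tilde f_i$ does not depend on $\tau_0$. Letting $\tau_0\to i\infty$ shows that it is zero. Hence all $\tilde f_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\textnormal{(c)}]
We first take $M>1$ and put $k:=t-\delta_1-\delta_2$.

\emph{Upper bound.} For a unary theta function $\psi$ of weight $\frac32$ let
\[
\psi^*(\tau):=-i\int_{-\bar\tau}^{i\infty}\frac{\psi(s)}{\sqrt{-i(s+\tau)}}\,ds.
\]
There is a mock modular form $\mu$ of weight $\frac12$ with completion $\mu+\psi^*$, see \cite[Chapter 1]{Zw} or \cite[Theorem 3.7]{BrF}. Termwise, the map $\psi\mapsto\psi^*$ sends $\nu q^{\nu^2/2}$ to $\{\sgn\nu-E(\nu\sqrt{2v})\}q^{-\nu^2/2}$. Since $\sgn r=\sgn(r+\ell\alpha)$ for almost all $r$, the function $q^{-\ell\alpha^2/2}R_\eps(\alpha\tau+\beta)$ differs from $\psi_\eps^*$ by a finite combination of powers of $q$. Thus
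\[
\hat u:=q^{-\frac{p\alpha^2}2}\widehat F_{\chi_m}(\alpha\tau+\beta)=u+u_0+\psi_{\chi_m}^*-\sum_jc_j\psi_{\eps_j}^*\qquad\text{with $u_0\in\cR$.}
\]
By Theorem \ref{theo:trans}(a), $\hat u$ transforms with weight $\frac12$ on a subgroup of finite index and grows at most exponentially at the cusps.

By Lemma \ref{lem:rank} the space $W(\chi_m;\alpha,\beta)$ has a basis $\psi_1,\dots,\psi_k$. Then $\hat u=u+u_0+\sum_ig_i\psi_i^*$, where the $g_i$ are linear combinations of $1$ and the $c_j$, hence modular of weight zero. Choose $\mu_i$ with completion $\mu_i+\psi_i^*$. The function
\[
u+u_0-\sum_ig_i\mu_i=\hat u-\sum_ig_i(\mu_i+\psi_i^*)
\]
is a weakly holomorphic modular form. So $L\le k$.

\emph{Lower bound.} Put $\chi:=\sS\chi_m$ and $u_1(\tau):=u(-1/\tau)/(i\sqrt{-i\tau}\,e(p\alpha\beta))$. Theorem \ref{theo:trans}(b) with $z=\beta\tau-\alpha$ gives
\begin{equation}\label{eq:u1}
u_1=q^{-\frac{p\beta^2}2}F_\chi(z)+\tilde h_\chi-\frac{q^{\beta^2/2}\theta(z)}{\eta^3}\sum_jH(\eps_j,\chi)\,\tilde h_{\eps_j},
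\end{equation}
where
\[
\tilde h_\eps(\tau):=\int_{\beta+i\R}e^{-\pi i\ell\tau s^2}b_\eps(s)\,ds,\qquad b_\eps(s):=e\bigl(\ell\alpha(s-\beta)\bigr)\varrho_\eps(s-\beta).
\]
This holds for every $\beta\in\C$. The poles of $b_\eps$ are simple and lie at $s=\beta+r/\ell$, with residues $-\eps(r)e(r\alpha)/2\pi i$.

We move the contour to $i\R$, taking a principal value if $0$ is a pole. The odd part of $b_\eps$ then drops out. So $\tilde h_\eps$ is a finite combination of powers of $q$ plus the integral $I_\eps$ of the form \eqref{eq:I} in which $B$ is the even part of $b_\eps$. Therefore
\begin{equation}\label{eq:u1I}
u_1\in\cP+I_\chi-\sum_jc_j^{\beta,-\alpha}I_{\eps_j}.
\end{equation}
By \eqref{eq:J},
\[
J(I_\eps)=\sum_r\eps(r)e(r\alpha)\sgn(r+\ell\beta)\,q^{\frac{(r+\ell\beta)^2}{2\ell}}.
\]
Multiplying the coefficient of $q^\lambda$ by $\sqrt{\lambda/2}$ turns this series into $\psi_\eps^{\beta,-\alpha}$. So the $J(I_\eps)$ satisfy the same linear relations as the $\psi_\eps^{\beta,-\alpha}$.

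Now write $gu=g_0+\sum_{i=1}^Lg_i\mu_i$ with $g,g_i\in\cR$ and $g\ne0$. Replace $\tau$ by $-1/\tau$ and apply $\operatorname{ev}_{\tau_0}$, where $g(-1/\tau_0)\ne0$. By \eqref{eq:shape} and \eqref{eq:u1I}, the function
\[
I_\chi-\sum_jc_j^{\beta,-\alpha}(\tau_0)I_{\eps_j}
\]
lies in the span of $1,\rho_{\mu_1},\dots,\rho_{\mu_L}$ over the field of fractions of $\cE$. Only a discrete set of $\tau_0$ is excluded. By Lemma \ref{lem:rank} we can choose $k$ values of $\tau_0$ for which these functions have linearly independent images under $J$. By Lemma \ref{lem:indep} the span has dimension at least $k+1$. So $L\ge k$.

\emph{The point $x=1$.} Here $t-\delta_1-\delta_2=t-\dim\cN$, and $F'_{\chi_m}(0)=-2\pi i\,q^{t-1-r_m^2/2p}U(1)$. By Theorem \ref{theo:trans}(a), the function
\[
\partial_z\widehat F_{\chi_m}(0)=F'_{\chi_m}(0)+\partial_zR_{\chi_m}(0)-2\pi i\sum_jH(\eps_j,\chi_m)\bigl(\psi_{\eps_j}^{0,0}\bigr)^*
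\]
transforms with weight $\frac32$. Termwise integration by parts gives
\[
\partial_zR_{\chi_m}(0)=\frac{\sqrt p}2\int_{-\bar\tau}^{i\infty}\frac{\phi_{\chi_m}(0;s)}{(-i(s+\tau))^{3/2}}\,ds.
\]
Choose $\mu_j$ of weight $\frac12$ with completion $\mu_j+(\psi^{0,0}_{\eps_j})^*$. It follows that
\begin{equation}\label{eq:one}
q^{t-1-\frac{r_m^2}{2p}}U(1)=\mu_0+\sum_{j=1}^{t-1}H(\eps_j,\chi_m)\,\mu_j,
\end{equation}
where $\mu_0$ is mock modular of weight $\frac32$, with shadow a multiple of $\phi_{\chi_m}(0)$. The $H(\eps_j,\chi_m)$ span a space of dimension $t-1-\dim\cN$, so $L\le t-\dim\cN$.

For the lower bound we differentiate Theorem \ref{theo:trans}(b) at $z=0$, again with $\chi=\sS\chi_m$. The role of $u_1$ is now played by
\[
F'_\chi(0)+h'_\chi(0)-2\pi i\sum_jH(\eps_j,\chi)h_{\eps_j}(0).
\]
The functions $h'_\chi(0)$ and $h_\eps(0)$ are integrals \eqref{eq:I}, with the even functions $B=-2\pi ip\,s\varrho_\chi(s)$ and $B=\varrho_\eps(s)$. Their images under $J$ are constant multiples of
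\[
\sum_{r>0}r\chi(r)q^{\frac{r^2}{2p}}\qquad\text{and}\qquad\sum_{j>0}\eps(j)q^{\frac{j^2}{4t}}.
\]
For $\eps=\eps_1,\dots,\eps_{t-1}$ these $t$ series are linearly independent. Since $H$ vanishes at $i\infty$, the vectors $(1,\sum_jH(\eps_j,\chi)(\tau_0)\eps_j)$ span $\C\oplus\cN^\perp$. The argument above gives $L\ge t-\dim\cN$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}(a)}\label{section:nontorsion}

Now $\beta\in\C\smallsetminus\Q$. We study \eqref{eq:u1} along a progression $\tau_n:=\tau_0+nN$. Call a sequence \emph{regular} if for large $n$ it equals $\rho(\tau_n)$, where $\rho$ is holomorphic and of polynomial growth for large $\tau$ in the sector $|\arg\tau|<\pi/4$.

\begin{lemma}\label{lem:regular}
Let $a_n=\sum_i\gamma_i\lambda_i^n$, where the $\lambda_i$ are distinct, $|\lambda_i|=1$ and $\sum|\gamma_i|<\infty$. If $a_n$ differs from a regular sequence by $o(1)$, then $\gamma_i=0$ whenever $\lambda_i\ne1$.
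\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
By Cauchy's estimates, the $k$th difference of a regular sequence tends to $0$ if $k$ is large. So $\sum_i\gamma_i(\lambda_i-1)^k\lambda_i^n\to0$. Multiplying by $\lambda_j^{-n}$ and averaging over $n$ gives $\gamma_j(\lambda_j-1)^k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\textnormal{(a)}]
For $0<\arg\tau<\pi/4$ we move the contour of $\tilde h_\eps$ to a line $e^{i\omega}\R$ without poles, where $\omega$ is close to $3\pi/4$. Finitely many poles $s$ are crossed. So $\tilde h_\eps$ is a finite combination of the functions $q^{-\ell s^2/2}$, plus the integral $I_\eps$ of $e^{-\pi i\ell\tau s^2}$ against the even part of $b_\eps$ over this line. Since $\beta\notin\Q$, the functions $b_\eps(s)$ and $b_\eps(-s)$ have no common pole. For $\eps\ne0$ the even part is therefore nonzero, and Watson's lemma gives
\begin{equation}\label{eq:watson}
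I_\eps(\tau)\sim\gamma\,\tau^{-k-\frac12}\qquad(\tau\to\infty,\ |\arg\tau|\le\pi/4)
\end{equation}
for some $\gamma\ne0$ and some integer $k\ge0$.

Suppose that $u$ is a polynomial in mock modular forms over $\cM$. By \eqref{eq:shape} we have $u_1=f/g$ with $f\in\cP\cO$ and $0\ne g\in\cP\cE$. Let $\chi=\sS\chi_m$, and choose $\tau_0$ such that
\[
g(\tau_0)\ne0,\qquad\theta(\beta\tau_0-\alpha;\tau_0)\ne0,\qquad\eps:=\sum_jH(\eps_j,\chi)(\tau_0)\,\eps_j\ne0.
\]
Since $\cN(\chi)=\cN\ne V_{2t}$, this excludes only a discrete set. Let $N$ be a multiple of $8pt$ and of the periods that occur in $f$ and $g$. The nonzero element $\operatorname{ev}_{\tau_0}g$ of $\cE$ is meromorphic in $\tau^{-1/2}$ at infinity. Hence the sequence $u_1(\tau_n)$ is regular. Put
\[
z_n:=\beta\tau_n-\alpha,\qquad\Lambda_n:=e(\beta^2\tau_n/2)\,\theta(z_n;\tau_0)/\eta(\tau_0)^3.
\]
Then \eqref{eq:u1} reads
\begin{equation}\label{eq:seq}
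u_1(\tau_n)=e(-p\beta^2\tau_n/2)F_\chi(z_n;\tau_0)+\tilde h_\chi(\tau_n)-\Lambda_n\tilde h_\eps(\tau_n).
\end{equation}

First let $\beta$ be real. The $z_n$ then have constant imaginary part, and the poles crossed above are real. Expanding $F_\chi$ and $\theta$ in Fourier series, we get
\[
u_1(\tau_n)=a_n+I_\chi(\tau_n)-\Lambda_nI_\eps(\tau_n),
\]
where $a_n$ and $\Lambda_n$ are exponential sums as in Lemma \ref{lem:regular}. The last two terms tend to $0$, so $a_n$ is constant by that lemma. Then \eqref{eq:watson} shows that $\Lambda_n$ is regular. But each of the distinct numbers $e(N\beta^2/2+N\beta r)$, $r\in\Z+\frac12$, occurs in $\Lambda_n$ with a nonzero coefficient. This contradicts Lemma \ref{lem:regular}.

Now let $\beta\notin\R$. Then $\Q\beta+\Q$ is dense in $\C$, and we take $\tau_0$ in this set. After enlarging $N$ we have $N\beta\in l\tau_0+\Z$ for an integer $l\ne0$. By \eqref{eq:ell} there is a $c>0$ with $|\Lambda_n|\ge e^{cn^2}$ for large $n$. On the other hand $u_1(\tau_n)$ and $\tilde h_\chi(\tau_n)$ grow at most exponentially. Dividing \eqref{eq:seq} by $\Lambda_n$ and using Lemma \ref{lem:interp}(a) gives
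\[
\tilde h_\eps(\tau_n)=e(-t\beta^2\tau_n)\,G_\chi(x_0q_0^{ln})+O(e^{-n}),
\]
where $x_0:=e(z_0)$, $q_0:=e(\tau_0)$, and $G_\chi$ is taken at $q_0$. As $G_\chi(1/x)=G_\chi(x)$, we may replace the argument by $x_0^{\pm1}q_0^{|l|n}$, which tends to $0$. Since $x_0\notin q_0^\Z$, the denominators of $G_\chi$ stay bounded away from $0$ at these points. Truncating the geometric series shows that $G_\chi(x)$ is there a polynomial in $x$ plus $O(x^i)$, for every $i$.

Hence $I_\eps(\tau_n)=\sum_j\gamma_j\lambda_j^n+O(e^{-n})$, with a finite sum and distinct $\lambda_j$. The left side tends to $0$, so $\gamma_j=0$ whenever $|\lambda_j|\ge1$. Thus $I_\eps(\tau_n)$ decays exponentially, which contradicts \eqref{eq:watson}.
\end{proof}

\section{Applications of the results}\label{section:examples}

Theorem \ref{theo:appell} can be solved for each single function. Let
\begin{align*}
\Omega(x,y):=\frac{(qx)_\infty(q/x)_\infty}{(y)_\infty(q/y)_\infty}&\sum_{n\in\Z}\frac{q^{tn^2}y^{2tn}(1-y^2q^{2n})}{(1-xyq^n)(1-yq^n/x)}\\
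-&\sum_{n\in\Z}\frac{(-1)^nq^{n(pn+1)/2}y^{pn}(1+yq^n)}{(1-xyq^n)(1-yq^n/x)}.
\end{align*}

\begin{corollary}
For every $x\ne0$ and generic $y$ we have
\[
U_{t-1}^{(m)}(-x;q)=\frac{q^{1-t}}{p\,\Theta(q^my^p;q^p)}\sum_{\xi^p=1}(\xi y)^{t-m}\,\Omega(x,\xi y).
\]
\end{corollary}

\begin{proof}
Division of Theorem \ref{theo:appell} by $y^{1/2}(x^{-1/2}-x^{1/2})$ gives
\[
q^{t-1}\sum_{m=1}^{t-1}U_{t-1}^{(m)}(-x;q)\bigl(y^{t-1-m}\Theta(q^my^{-p};q^p)+y^{m-t}\Theta(q^my^p;q^p)\bigr)=\Omega(x,y),
\]
which extends to $x=1$ by continuity. The $2t-2$ exponents $t-1-m$ and $m-t$ are distinct modulo $p$, so averaging over $\xi$ isolates one term.
\end{proof}

\begin{example}
Take $m=1$, the case that comes from the colored Jones polynomial of $T(2,2t-1)$. Let $\zeta$ be a root of unity of order $M$. Then $U_{t-1}^{(1)}(-\zeta;q)$ has length $t-\lfloor2t/M\rfloor$ if $4\mid M$ and $M\mid4t$, and length $t$ otherwise. In particular $U_{t-1}^{(1)}(\pm i;q)$ has length $\lceil t/2\rceil$. The dual $U_{t-1}^{(1)}(-1;q)$ of the generalized Kontsevich--Zagier series has length $t$, and \eqref{eq:one} is a shortest expression for it.
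\end{example}

\begin{example}
For $(t,m)=(8,5)$ we have $d=2$, and Theorem \ref{theo:relations} gives $\theta^*_{2,5}=\theta^*_{6,5}$. If $\zeta$ has order $4$, $8$ or $16$, then $U_7^{(5)}(-\zeta;q)$ has length $3$, $6$ or $6$, respectively. If $\zeta$ has order $5$, the shadow $\psi_{\chi_5}$ vanishes and the length is again $6$. At every other root of unity the length is $7$.
\end{example}

\begin{thebibliography}{999999}

\bibitem{AO} K. Allen, R. Osburn, {\em Unimodal sequences and mixed false theta functions}, arXiv:2408.09789.

\bibitem{ARZ} G. E. Andrews, R. C. Rhoades, S. Zwegers, {\em Modularity of the concave composition generating function}, Algebra Number Theory {\bf 7} (2013), no. 9, 2103--2139.

\bibitem{Bo} N. E. Borozenets, {\em The mixed mock modularity of a new $U$-type function related to the Andrews--Gordon identities}, Hardy-Ramanujan J. {\bf 45} (2022), 108--129.

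\bibitem{Br} K. Bringmann, {\em Taylor coefficients of non-holomorphic Jacobi forms and applications}, arXiv:1707.02703.

\bibitem{BF} K. Bringmann, A. Folsom, {\em Quantum Jacobi forms and finite evaluations of unimodal rank generating functions}, Arch. Math. {\bf 107} (2016), 367--378.

\bibitem{BrF} J. H. Bruinier, J. Funke, {\em On two geometric theta lifts}, Duke Math. J. {\bf 125} (2004), no. 1, 45--90.

\bibitem{BOPR} J. Bryson, K. Ono, S. Pitman, R. C. Rhoades, {\em Unimodal sequences and quantum and mock modular forms}, Proc. Natl. Acad. Sci. USA {\bf 109} (2012), no. 40, 16063--16067.

\bibitem{CDGG} O. Costin, G. V. Dunne, A. Gruen, S. Gukov, {\em Going to the other side via the resurgent bridge}, arXiv:2310.12317.

\bibitem{DMZ} A. Dabholkar, S. Murthy, D. B. Zagier, {\em Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{HL} K. Hikami, J. Lovejoy, {\em Torus knots and quantum modular forms}, Res. Math. Sci. {\bf 2} (2015), Art. 2.

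\bibitem{M1} E. T. Mortenson, {\em On the dual nature of partial theta functions and Appell--Lerch sums}, Adv. Math. {\bf 264} (2014), 236--260.

\bibitem{MZ} E. T. Mortenson, S. Zwegers, {\em The mixed mock modularity of certain duals of generalized quantum modular forms of Hikami and Lovejoy}, arXiv:2207.02591.

\bibitem{Po} A. Polishchuk, {\em A new look at Hecke's indefinite theta series}, arXiv:math/0012005.

\bibitem{STT} A. M. Semikhatov, A. Taormina, I. Yu. Tipunin, {\em Higher-level Appell functions, modular transformations, and characters}, Comm. Math. Phys. {\bf 255} (2005), 469--512.

\bibitem{Zw} S. Zwegers, {\em Mock theta functions}, Ph.D. Thesis, Universiteit Utrecht, 2002.

\bibitem{Zw2} S. Zwegers, {\em Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. {\bf 6} (2019).

\end{thebibliography}
\end{document}
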